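# A short proof of the Karmakar–Wolansky theorem on Keller–Segel free energies with several populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Karmakar and Wolansky on minimizers of the planar Keller–Segel free energy for several populations with different confinement centres. The logarithmic Hardy–Littlewood–Sobolev (log-HLS) inequality for systems is not assumed. We derive it, with all borderline cases, from one inequality for a quadratic polynomial on the unit cube. At critical mass we cut every population into two halves, which makes the problem subcritical. No elliptic theory or blow-up analysis is used.

## 1. The theorem and its background

Let $I=\{1,\dots,n\}$, let $A=(a_{ij})$ be symmetric with nonnegative entries, and let $\beta_i>0$ and $v_i\in\mathbb R^2$. Consider

$$
\mathcal F_v(\rho)=\sum_i\int\rho_i\ln\rho_i+\frac1{4\pi}\sum_{i,j}a_{ij}\iint\rho_i(x)\rho_j(y)\ln|x-y|+\frac12\sum_i\int|x-v_i|^2\rho_i .
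$$

Its domain $\Gamma^\beta$ consists of the $n$-tuples of nonnegative functions on $\mathbb R^2$ with $\int\rho_i=\beta_i$, $\int\rho_i\ln\rho_i<\infty$ and $\int|x|^2\rho_i<\infty$. For $J\subseteq I$ put

$$
\Lambda_J=\sum_{i\in J}\beta_i\Big(8\pi-\sum_{j\in J}a_{ij}\beta_j\Big),\qquad \Lambda_\emptyset=0 .
$$

Call $\beta$

- *admissible* if all $\Lambda_J\ge0$, and $\Lambda_J=0$ implies $a_{ii}+\Lambda_{J\setminus\{i\}}>0$ for every $i\in J$;
- *subcritical* if $\Lambda_J>0$ for all $J\neq\emptyset$;
- *critical* if $\Lambda_I=0$ and $\Lambda_J>0$ for all $J\ne\emptyset,I$.

Subcritical and critical masses are admissible.

**Theorem 1.** *Let $\beta$ be admissible.*

- **(a)** *$\mathcal F_v$ is bounded below on $\Gamma^\beta$, uniformly in $v$.*
- **(b)** *If $\beta$ is subcritical, then $\mathcal F_v$ has a minimizer for every $v$.*
- **(c)** *If $\Lambda_I=0$ and $v_1=\dots=v_n$, then $\mathcal F_v$ has no minimizer.*
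- **(d)** *If $n\ge2$ and $\beta$ is critical, there is $D_0=D_0(A,\beta)$ such that $\mathcal F_v$ has a minimizer whenever $\max_{i,j}|v_i-v_j|\ge D_0$.*

### Previous work

This is the main theorem of Karmakar and Wolansky [KW1, Theorem 1.1]. There (d) is proved for $n=2$, and its extension to $n>2$ is asserted in a remark. I know of no simpler proof in the literature than theirs, which has the following ingredients.

- Part (a) rests on the log-HLS inequality for systems of Chipot–Shafrir–Wolansky [CSW] and Shafrir–Wolansky [SW], and on estimates from its proof.
- Part (b) uses Orlicz spaces, asymptotics of Newtonian potentials, and an $H^1$ compactness theorem for elliptic equations with $L\ln L$ data.
- Part (d) uses approximation by subcritical masses, convergence of the infima, a Brezis–Merle type blow-up analysis, and the mass identity for entire solutions of Liouville systems.

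The sequel [KW2] treats minimizing movements at critical mass. It quotes the lower bound and lower semicontinuity from [SW, KW1].

### What is new

The contribution is the proof, which rests on two observations.

1. Admissibility is a condition on the edges of the cube $[0,1]^n$, and it gives one pointwise inequality on the whole cube (Lemma 2). This decouples the populations, and Young's inequality then gives the lower bound. The borderline cases need no separate treatment.
2. When the centres are far apart, a critical system of $n$ populations is bounded below by a subcritical system of $2n$ half-populations. So the estimate that proves (b) also proves (d), for every $n$.

Several ideas are borrowed. The reduction to a one-dimensional functional of the cumulative masses, in which entropy competes with a quadratic polynomial, comes from [CSW, SW]. For one radial population, convexity proofs of log-HLS type inequalities appear in [CC] and [R]. The principle that separated mass improves a critical inequality goes back to Aubin [Au] and Chen–Li [ChL]; see [EFS] for a one-population log-HLS version.

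Sections 2–5 contain the complete proof. Section 6 is a supplement on steady states, which also shows that distinct centres do not suffice in (d).

## 2. Notation and classical tools

Let $\mathcal D$ be the set of probability densities on $\mathbb R^2$ with finite second moment and $\int f\ln f<\infty$. Write $\ln_+=\max(\ln,0)$ and

$$
H(f)=\int f\ln f,\qquad H_+(f)=\int f\ln_+f,\qquad M_z(f)=\int|x-z|^2f,
$$

$$
L(f,g)=\iint f(x)g(y)\ln|x-y|^2 .
$$

Young's inequality reads

$$
at\le a\ln a-a+e^t\qquad(a\ge0,\ t\in\mathbb R).\tag{1}
$$

Take $a=f(x)$, first with $t=-|x|^2$ and then with $t=-\ln|x-y|$ on $\{|x-y|<1\}$. This gives

$$
H_+(f)\le H(f)+M_0(f)+\pi,\qquad \int f(x)\ln_+\frac1{|x-y|}\,dx\le H_+(f)+2\pi .\tag{2}
$$

Since also $\ln_+|x-y|\le|x|+|y|$, the integrals $H(f)$, $L(f,g)$ and $\int f\ln|x|$ converge absolutely on $\mathcal D$.

Put $\rho_i=\beta_if_i$ and $c_{ij}=a_{ij}\beta_i\beta_j/8\pi$, and define

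$$
P(w)=\sum_i\beta_iw_i-\sum_{i,j}c_{ij}w_iw_j,\qquad
G_P(f)=\sum_i\beta_iH(f_i)+\sum_{i,j}c_{ij}L(f_i,f_j).
$$

Up to the additive constant $\sum\beta_i\ln\beta_i$, the free energy is

$$
F(f)=G_P(f)+\frac12\sum_i\beta_iM_{v_i}(f_i),\qquad f\in\mathcal D^n .
$$

At the vertex $\mathbf 1_J$ of $[0,1]^n$ we have $P(\mathbf 1_J)=\Lambda_J/8\pi$. So admissibility says exactly that $P\ge0$ at all vertices and

$$
\eta:=\min_{i\in J\subseteq I}\big(c_{ii}+P(\mathbf 1_J)+P(\mathbf 1_{J\setminus\{i\}})\big)>0 .
$$

Subcriticality says that $P>0$ at all nonzero vertices. We apply both terms to any polynomial of this form, in any number of variables, with $\beta_i>0$ and $c_{ij}=c_{ji}\ge0$.

With $\theta=\mathbf 1_{(0,\infty)}$, every integrable random variable $S$ satisfies

$$
\mathbb E S=\int_{\mathbb R}\big(\theta(s)-\mathbb P(S\le s)\big)\,ds.\tag{3}
$$

Besides basic facts on weak convergence (the Dunford–Pettis, Mazur and portmanteau theorems), we use only two classical results.

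**Newton's formula.** The mean of $\ln|x-y|$ over the circle $|y|=r$ is $\ln\max(|x|,r)$.

**Rearrangement** [LL, Theorems 3.4 and 3.7]. The symmetric decreasing rearrangement $f^*$ is equimeasurable with $f$, and for all $z$ and $r>0$,

$$
\int_{|x-z|<r}f\le\int_{|x|<r}f^*,\qquad
\iint_{|x-y|<r}f(x)g(y)\le\iint_{|x-y|<r}f^*(x)g^*(y).
$$

Thus $H(f^*)=H(f)$, and (3) gives $M_0(f^*)\le M_z(f)$ and $L(f^*,g^*)\le L(f,g)$.

## 3. The lower bound

**Lemma 2.** *If $P$ is admissible, there is $\delta\in(0,1]$ such that*

$$
P(w)\ge\delta\sum_i\beta_iw_i(1-w_i)\qquad\text{for all }w\in[0,1]^n .
$$

*Proof.* Fix $i$. We claim that $P(w)-\eta w_i(1-w_i)\ge0$. This function is concave in each $w_j$ with $j\neq i$, so these variables can be moved to $0$ or $1$, one at a time, without increasing it. Then $w$ lies on an edge from $\mathbf 1_{J\setminus\{i\}}$ to $\mathbf 1_J$, where

$$
P(w)=w_iP(\mathbf 1_J)+(1-w_i)P(\mathbf 1_{J\setminus\{i\}})+c_{ii}w_i(1-w_i)\ge\eta\,w_i(1-w_i).
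$$

This proves the claim. Now average over $i$ with weights $\beta_i$, and take $\delta=\min(1,\eta/\sum\beta_i)$. ∎

**Proposition 3.** *If $P$ is admissible, there are $C$ and $\varepsilon\ge0$, depending only on $P$, such that for all $f\in\mathcal D^n$ and all $v$,*

$$
G_P(f)\ge\varepsilon\sum_i\beta_iH(f_i)-2\sum_i\beta_i\ln\big(1+M_{v_i}(f_i)\big)-C.\tag{4}
$$

*One can always take $\varepsilon=0$. If $P$ is subcritical, one can take $\varepsilon>0$.*

*Proof.* A subcritical $P$ stays subcritical when each $\beta_i$ is replaced by $(1-\varepsilon)\beta_i$, with $\varepsilon$ small and the $c_{ij}$ fixed. This replacement subtracts $\varepsilon\sum\beta_iH(f_i)$ from $G_P$. So it suffices to treat $\varepsilon=0$. By rearrangement we may assume that every $f_i$ is radial and every $v_i=0$.

Let $X_i$ have density $f_i$, and let $w_i(s)$ be the distribution function of $S_i=\ln|X_i|^2$. The density of $S_i$ is $p_i(s)=\pi e^sf_i(x)$, where $|x|^2=e^s$. By (3),

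$$
H(f_i)=\int p_i\ln p_i-\ln\pi-\int(\theta-w_i).
$$

By Newton's formula, $L(f_i,f_j)$ is the expected maximum of independent copies of $S_i$ and $S_j$. This maximum has distribution function $w_iw_j$, so $L(f_i,f_j)=\int(\theta-w_iw_j)$. Adding these identities gives

$$
G_P(f)=\sum_i\beta_i\Big(\int p_i\ln p_i-\ln\pi\Big)+\int\big(P(w(s))-\theta(s)P(\mathbf 1_I)\big)\,ds.\tag{5}
$$

The last integrand satisfies

$$
P(w)-\theta P(\mathbf 1_I)\ge\sum_i\beta_i\big(\delta w_i(1-w_i)-2\theta\,(1-w_i)\big).\tag{6}
$$

For $s\le0$ this is Lemma 2. For $s>0$ it follows from $\delta\le1$ and $P(w)-P(\mathbf 1_I)\ge-\sum\beta_i(1-w_i)$, which holds because $c_{ij}\ge0$.

The populations are now decoupled. Put $b_i=\delta w_i(1-w_i)$. The variable $w_i(S_i)$ is uniform on $(0,1)$; in particular $b_i>0$ almost everywhere on $\{p_i>0\}$. Applying (1) there with $a=p_i$ and $t=\ln b_i$, we get

$$
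\int p_i\ln p_i+\int b_i\ \ge\ 1+\int p_i\ln b_i\ =\ 1+\int_0^1\ln\big(\delta u(1-u)\big)\,du\ =\ \ln\delta-1 .
$$

Finally, Jensen's inequality gives

$$
\int_0^\infty(1-w_i)=\mathbb E\ln_+|X_i|^2\le\ln\big(1+M_0(f_i)\big).
$$

Inserting (6) and these two bounds into (5) proves (4). ∎

*Remark.* If $P(\mathbf 1_I)=0$, Lemma 2 applies directly for all $s$, and no moment term appears. The result is the log-HLS inequality for systems of [SW], on $\mathcal D^n$. For $P(w)=w-w^2$ we have $\delta=1$, and we obtain $H(f)+L(f,f)\ge-1-\ln\pi$, with the sharp constant of Carlen–Loss [CaL] and Beckner [Be].

## 4. Proofs of (a), (b) and (c)

**Proof of (a).** Use (4) with $\varepsilon=0$, together with $2\ln(1+M)\le M/4+C$. This gives

$$
F(f)\ge\frac14\sum_i\beta_iM_{v_i}(f_i)-C,\tag{7}
$$

where $C$ depends only on $P$. ∎

For existence we use the standard direct method.

**Lemma 4.** *If $\sum_i\beta_iH(f_i^m)$ is bounded above along some minimizing sequence $(f^m)$, then $F$ has a minimizer.*

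*Proof.* By (7) the second moments are bounded. By (2), $H_+(f_i^m)\le K$ for some $K$. By Dunford–Pettis, along a subsequence each $f_i^m$ converges weakly in $L^1$ to a probability density $f_i$.

The functionals $M_z$ and $H+\frac12M_z$ have convex integrands, bounded below by $0$ and, using (1), by $-e^{-|x-z|^2/2}$. By Fatou's lemma and Mazur's theorem, both are weakly lower semicontinuous. Hence $f\in\mathcal D^n$, and it remains to treat $L$.

For $0<r<1$ write

$$
\ln|x-y|=\ln\max(|x-y|,r)-\ln_+\frac r{|x-y|}.
$$

The first kernel is continuous and bounded below, and $f_i^m\otimes f_j^m\to f_i\otimes f_j$ weakly as probability measures. So its integral is lower semicontinuous along the sequence.

For the second kernel, split according to whether $f_j^m(y)\le1/r$. Where this holds, integrate first in $y$, using $\int\ln_+(r/|y|)\,dy=\pi r^2/2$. The remaining set has $f_j^m$-mass at most $K/\ln(1/r)$; there, integrate first in $x$ and use (2). Thus

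$$
\iint f_i^m(x)f_j^m(y)\ln_+\frac r{|x-y|}\le\frac{\pi r}2+\frac{K(K+2\pi)}{\ln(1/r)} .
$$

This tends to $0$ with $r$, uniformly in $m$. Therefore $L(f_i,f_j)\le\liminf_m L(f_i^m,f_j^m)$, and $f$ is a minimizer. ∎

**Proof of (b).** Along a minimizing sequence, (7) bounds the moments. Then (4) with $\varepsilon>0$ bounds $\sum\beta_iH(f_i)$ from above, and Lemma 4 applies. ∎

**Proof of (c).** Translate so that all $v_i=0$. Replacing each $f_i(x)$ by $4f_i(2x)$ changes $G_P$ by $P(\mathbf 1_I)\ln4=0$ and divides the second moments by $4$. So it strictly decreases $F$. ∎

## 5. Proof of (d)

Let $D=\max_{i,j}|v_i-v_j|$. By Lemma 4, it suffices to bound $\sum\beta_iH(f_i)$ from above over all $f$ with $F(f)\le\inf F+1$. Consider such an $f$.

**Step 1: two interacting populations are separated.** Join $k\ne l$ by an edge if $c_{kl}>0$. This graph is connected: a partition of $I$ into nonempty sets $J,J'$ with no edge between them would give $\Lambda_I=\Lambda_J+\Lambda_{J'}>0$. Hence some edge $\{k,l\}$ has $|v_k-v_l|\ge D/n$. Fix such an edge.

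Testing $F$ with the uniform densities on the unit discs centred at the $v_i$ gives $\inf F\le C\ln(D+2)$. So (7) yields

$$
M_{v_i}(f_i)\le \tfrac12R^2\quad\text{for all } i,\qquad R^2:=C_1\ln(D+2),
$$

where $C_1$ depends only on $P$. By Chebyshev's inequality, the disc $B_i=B(v_i,R)$ carries at least half of the mass of $f_i$. Choose $D_0$ so that $D/n-2R\ge1$ for all $D\ge D_0$. Then $\operatorname{dist}(B_k,B_l)\ge1$.

**Step 2: cut every population in half.** Put

$$
g_i=\frac{f_i\mathbf 1_{B_i}}{\int_{B_i}f_i},\qquad g_{n+i}=2f_i-g_i .
$$

These are probability densities with average $f_i$, and both are at most $2f_i$. So they lie in $\mathcal D$, and their second moments about $v_i$ are at most $R^2$. Convexity and the bound by $2f_i$ give

$$
H(f_i)\le\tfrac12\big(H(g_i)+H(g_{n+i})\big)\le H(f_i)+\ln2.\tag{8}
$$

By Step 1, $L(g_k,g_l)\ge0$, so we can discard this interaction. Accordingly, define on $[0,1]^{2n}$

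$$
Q(w)=P(\bar w)+\tfrac12c_{kl}w_kw_l,\qquad \bar w_i=\tfrac12(w_i+w_{n+i}).
$$

In $Q$, each half of population $i$ has weight $\beta_i/2$. The coupling between a half of $i$ and a half of $j$ is $c_{ij}/4$, except that the coupling between $g_k$ and $g_l$ is $0$. By (8) and the bilinearity of $L$,

$$
G_Q(g)\le G_P(f)+(\ln2)\sum_i\beta_i-\tfrac12c_{kl}L(g_k,g_l)\le F(f)+(\ln 2)\sum_i\beta_i.\tag{9}
$$

**Step 3: $Q$ is subcritical.** Let $w$ be a nonzero vertex of $[0,1]^{2n}$.

- If some $\bar w_i=\frac12$, then $Q(w)\ge P(\bar w)>0$ by Lemma 2.
- If $\bar w=\mathbf 1_J$ with $J\neq\emptyset,I$, then $Q(w)\ge P(\bar w)>0$ by criticality.
- If $\bar w=\mathbf 1_I$, then $Q(w)=c_{kl}/2>0$.

So (4) holds for $Q$ and $g$ with some $\varepsilon>0$, using the centre $v_i$ for both halves of population $i$. With (8) and (9), it gives

$$
\varepsilon\sum_i\beta_iH(f_i)\le F(f)+2\ln(1+R^2)\sum_i\beta_i+C .
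$$

Here $\varepsilon$, $R$ and $C$ do not depend on $f$, and $F(f)\le\inf F+1$. This is the required bound, and Theorem 1 is proved. ∎

## 6. Supplement: steady states

For $\rho\in\Gamma^\beta$ put

$$
u_j=-\frac1{2\pi}\ln|\cdot|*\rho_j,\qquad U_i=\sum_ja_{ij}u_j-\frac12|x-v_i|^2,\qquad\sigma_i=\frac{\beta_ie^{U_i}}{\int e^{U_i}} .
$$

By (2) and the bound following it, $-C(1+|x|)\le u_j\le C$. So $\sigma\in\Gamma^\beta$, and $\sigma$ has Gaussian decay. Call $\rho$ a *steady state* if $\rho=\sigma$. This says that the Newtonian potentials $u_i$ solve the Liouville system of [KW1], which describes self-similar Keller–Segel solutions.

**Proposition 5.**

1. *Every minimizer is a steady state. So steady states exist in cases (b) and (d).*
2. *If $\Lambda_I=0$ and all $v_i$ coincide, there is no steady state.*
3. *If all $a_{ij}=a$ and $a\sum\beta_i=8\pi$, then $\beta$ is critical, and there is no steady state when $\max_i|v_i|<1$.*

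Items 1 and 2 correspond to [KW1, Theorem 1.2], where item 2 assumes that $A$ is invertible and irreducible. In [KW1, Remark 1] it is left open whether steady states exist at critical mass as soon as the $v_i$ are not all equal. Item 3 shows that in general they do not, for any $n\ge2$. It does not address the question restricted to invertible $A$.

*Proof.* (1) The entropy is convex, and $U_i-\ln\sigma_i$ is constant. So for $0<t<1$,

$$
\mathcal F_v\big(\rho+t(\sigma-\rho)\big)\le\mathcal F_v(\rho)-t\sum_i\int\rho_i\ln\frac{\rho_i}{\sigma_i}+O(t^2).
$$

At a minimizer these nonnegative relative entropies must vanish, so $\rho=\sigma$.

(2) We use the usual virial identity. A steady state is bounded and integrable, so each $u_j$ is $C^1$ with bounded gradient, and $\nabla\rho_i=\rho_i\nabla U_i$. Take the scalar product with $x-z$, integrate, and sum over $i$. Integrating by parts on the left and symmetrizing the double integrals on the right gives

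$$
\sum_i\int(x-z)\cdot(x-v_i)\,\rho_i=2\sum_i\beta_i-\frac1{4\pi}\sum_{i,j}a_{ij}\beta_i\beta_j=\frac{\Lambda_I}{4\pi}\qquad\text{for every }z.\tag{10}
$$

If all $v_i=z$, the left side is positive, so $\Lambda_I\neq0$.

(3) Here $\Lambda_J=a\big(\sum_{i\in J}\beta_i\big)\big(\sum_{i\notin J}\beta_i\big)$, so $\beta$ is critical. A steady state would have the form $\rho_i=\kappa_ie^{v_i\cdot x}h(x)$, with $\kappa_i>0$ and a common $h>0$. Therefore

$$
\sum_i(x-v_i)\rho_i=\Big(\sum_i\rho_i\Big)\nabla\varphi,\qquad\varphi(x)=\frac{|x|^2}2-\ln\sum_i\kappa_ie^{v_i\cdot x}.
$$

The Hessian of the logarithm is the covariance matrix of a probability measure on $\{v_1,\dots,v_n\}$. Its norm is at most $\max_i|v_i|^2<1$, so $\varphi$ is uniformly convex. If $z$ is its minimum point, then $(x-z)\cdot\nabla\varphi(x)>0$ for $x\ne z$. This contradicts (10). ∎

## References

[Au] T. Aubin, *Meilleures constantes dans le théorème d'inclusion de Sobolev et un théorème de Fredholm non linéaire pour la transformation conforme de la courbure scalaire*, J. Funct. Anal. 32 (1979), 148–174.

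[Be] W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.

[CaL] E. Carlen and M. Loss, *Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$*, Geom. Funct. Anal. 2 (1992), 90–104.

[CC] V. Calvez and J. A. Carrillo, *Refined asymptotics for the subcritical Keller–Segel system and related functional inequalities*, arXiv:1007.2837.

[ChL] W. Chen and C. Li, *Prescribing Gaussian curvatures on surfaces with conical singularities*, J. Geom. Anal. 1 (1991), 359–372.

[CSW] M. Chipot, I. Shafrir and G. Wolansky, *On the solutions of Liouville systems*, J. Differential Equations 140 (1997), 59–105.

[EFS] C. Elbar, A. Fernández-Jiménez and F. Santambrogio, *A Li–Yau and Aronson–Bénilan approach for the Keller–Segel system with critical exponent*, arXiv:2512.17772.

[KW1] D. Karmakar and G. Wolansky, *Self-similar solutions of decaying Keller–Segel systems for several populations*, arXiv:1802.08975.

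[KW2] D. Karmakar and G. Wolansky, *On the critical mass Patlak–Keller–Segel system for multi-species populations: global existence and infinite time aggregation*, arXiv:2004.10132.

[LL] E. H. Lieb and M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.

[R] *Logarithmic energy–dissipation estimates for radial chemotaxis systems in critical dimensions*, arXiv:2611.37285, Section 2.

[SW] I. Shafrir and G. Wolansky, *Moser–Trudinger and logarithmic HLS inequalities for systems*, J. Eur. Math. Soc. 7 (2005), 413–448.
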